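\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}

\def\para#1{\medskip\noindent{\bf #1}~}
\def\ef{\mathbb{F}}
\def\nz{\mathbb{N}}

\title{Nearly $N^2$ semifields of order $N$\\ from a projection construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Projecting the determinant to a subfield produces $N^{2-o(1)}$ pairwise
non-isotopic semifields of order $N$, for infinitely many $N$ in every
characteristic. Two known lifting constructions are special cases.
\end{abstract}

\section{Introduction}
\label{intro}

A finite {\em presemifield} is a finite abelian group $(S,+)\ne0$ with a
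biadditive product $*$ that has no zero divisors. It is a {\em semifield} if
the product has an identity element. The first examples other than fields are
due to Dickson \cite{Di}. Two presemifields are {\em isotopic} if
$\alpha(x)*'\beta(y)=\gamma(x*y)$ for some additive bijections
$\alpha,\beta,\gamma$. Every isotopy class contains a semifield, and by
Albert's theorem \cite{Al} the isotopy classes correspond to the isomorphism
classes of semifield planes. Kantor \cite{Ka03} asked whether the number of
classes of order $N$ grows faster than every polynomial in $N$. For suitable
even $N$ it does \cite{Ka03,KW}. For odd $N$, the lower bound quoted as the best
known in the recent paper \cite{KSZ} is that of G\"olo\u{g}lu and K\"olsch
\cite{GK}, who found about $N^{2/3}$ classes of Taniguchi semifields.

Bierbrauer and Kantor \cite[Theorem~1.1]{BK} obtained three families of
presemifields of order $p^{2m}$, and information on their nuclei for odd $p$, by
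projecting two products to a subfield. The vanishing of one projection forces
the factors into a special position, in which the other projection cannot
vanish. Their families were studied further in \cite{Bi,BB}, and are covered,
along with Taniguchi's, by a construction of K\"olsch \cite{Ko}. We apply the
same two-stage principle to the {\em determinant} of a multiplication
(Proposition~\ref{liftprop}). This leads to different and much larger families
of order $p^{2m}$.

Write $M(F)$ for the ring of $2\times2$ matrices over a finite field $F$. By a
{\em spread set} over $F$ we mean an additive subgroup of $M(F)$ of order
$|F|^2$ whose nonzero members are invertible. Such a group defines a
presemifield of order $|F|^2$. Sections~\ref{projsection} and
\ref{basicsection} contain the construction and its general properties, and
Section~\ref{knownsection} identifies the known special cases. The results of
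Sections~\ref{Dsection}--\ref{nucleisection} are as follows.

\begin{Theorem}
\label{main}
Let $p$ be any prime, $m\ge2$, $F=\ef_{p^m}$ and $N=p^{2m}$.
\begin{itemize}
\item[\rm(a)] Let $L$ be a subfield with $s=[F:L]\ge3$, let $z\in F^*$ satisfy
$F=L(z+1/z)$, and let $W$ be any spread set over $L$. Then there is a
presemifield $D(p,m,s,z,W)$ of order $N$, given by {\rm(\ref{product})}. Its left
nucleus is isomorphic to $F$. Its middle nucleus, right nucleus and center are
isomorphic to $\{a\in L\mid aW\subseteq W\}$.
\item[\rm(b)] Let $m=m_0>m_1>\dots>m_r=1$ with each $s_i=m_{i-1}/m_i$ an
integer. Put $w_i=2$ if $s_i=2$, $w_i=8$ if $s_i=4$, and $w_i=6$ otherwise,
except that $w_1=3$ if $s_1=2$. Then there are at least
$$\frac{p^{\,m-3+w_1m_1+\dots+w_rm_r}}{16\,m^7}$$
pairwise non-isotopic semifields of order $N$ with left nucleus $F$.
\item[\rm(c)] If $m$ or $m/2$ is a power of $3$, there are at least
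$$\frac{N^2}{16\,p^6m^7}$$
such semifields. If $m$ is a power of $3$, they can be chosen with middle and
right nucleus $\ef_p$.
\end{itemize}
\end{Theorem}

The bound in (c) is $N^{2-o(1)}$ as $m\to\infty$, uniformly in $p$. For other
orders see Corollary~\ref{orders}: for example, there are more than $N$ classes
for every large $m$ that is divisible by $2$, $3$ or $5$. All of these bounds
are polynomial in $N$, so Kantor's question remains open in odd characteristic.

The {\em left}, {\em middle} and {\em right nuclei} $\nz_l,\nz_m,\nz_r$ of a
semifield consist of the elements $x$, $y$ and $z$, respectively, for which
$(x*y)*z=x*(y*z)$ holds identically in the other two variables. The {\em center}
consists of their common elements that commute with everything. These four
fields are isotopy invariants, and so are defined for presemifields as well.

Two instances of the construction are known. The case $s=2$ includes the lifting
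of Hiramine, Matsumoto and Oyama \cite{HMO}, whose planes were studied by Kantor
\cite{Ka09}. The closest earlier work is that of K\"olsch, Santonastaso and Zhou
\cite{KSZ}. Building on Sheekey's norm criterion for skew polynomials \cite{Sh},
they lift an arbitrary spread set over $L$ to an extension of any degree,
iterate, and bound the number of resulting isotopy classes. The plan of
iterating a lifting comes from these papers and from \cite{KW}. In our terms,
\cite{KSZ} uses the quadratic form $x\bar x-\theta y\bar y$, whereas we use
$x\bar x+\theta y\bar y+y^2+\bar y^2$. The extra terms gain a factor of about
$|L|^2$ at each step. Remark~\ref{comparison} shows that skew-polynomial liftings
of degree at least $3$ do not reach the exponent $2$. Viewing spread sets as
subgroups that avoid a hyperbolic quadric is standard (see \cite{CPT}). So is
composing a quadratic form with a linear map to a subfield, which is basic in
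\cite{KW}.

\section{A projection construction}
\label{projsection}

From now on $L=\ef_q\subset F=\ef_{p^m}$, $s=[F:L]\ge2$ and $f=|F|=q^s$.
Dimensions are taken over $L$ unless another field is named.

Let $(V,Q)$ be a hyperbolic quadratic space of dimension $4$ over $F$, that is,
a space isometric to $(M(F),\det)$. Its polar form $B(u,v)=Q(u+v)-Q(u)-Q(v)$ is
nondegenerate. A subgroup of $V$ is {\em anisotropic} if $Q$ vanishes on none of
its nonzero elements. A {\em spread set in $V$} is an anisotropic subgroup of
order $f^2$. A {\em similarity} between two such spaces is an $F$-linear
bijection that multiplies the form by a constant, its {\em multiplier}. The
number of similarities is
\begin{equation}
\label{simcount}
(f-1)\,|O_4^+(f)|=2f^2(f^2-1)^2(f-1),
\end{equation}
which lies between $f^7$ and $2f^7$. Recall also that an anisotropic plane over
a finite field has a nondegenerate polar form, in every characteristic.

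For an $L$-subspace $X$ of $V$, let $H(X)\subseteq F$ be the $L$-span of $Q(X)$.
By Chevalley's theorem \cite{Ch}, $h$ quadratic forms in more than $2h$
variables over $L$ have a nontrivial common zero. Hence
\begin{equation}
\label{chev}
\dim X\le 2\dim H(X)\quad\mbox{if $X$ is anisotropic.}
\end{equation}

\begin{Definition}
An anisotropic $L$-subspace is {\em tight} if equality holds in
{\rm(\ref{chev})}. A {\em core} is a tight $L$-subspace of dimension $2s-2$.
\end{Definition}

Let $C$ be a core. Then $H(C)$ is a hyperplane of $F$. Choose an $L$-linear map
$\phi\colon F\to L$ with kernel $H(C)$, and consider the quadratic form $\phi Q$
on the $4s$-dimensional $L$-space $V$. Its polar form $\phi B$ is nondegenerate,
since $B(v,V)=F$ for $v\ne0$. It is hyperbolic, since a totally singular
$F$-plane for $Q$ has dimension $2s$ over $L$. The subspace $C$ is totally
singular for $\phi Q$. Let $C^\perp$ denote its orthogonal space for $\phi B$.
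Then $\phi Q$ turns
$$\Pi=C^\perp/C$$
into a hyperbolic space of dimension $4$ over $L$, which we may identify with
$(M(L),\det)$.

\begin{Proposition}
\label{liftprop}
If $W$ is a spread set in $\Pi$, then its preimage $U$ in $C^\perp$ is a spread
set in $V$, and
\begin{equation}
\label{recover}
C=\{u\in U\mid Q(u)\in H(C)\}.
\end{equation}
\end{Proposition}
\begin{proof}
We have $|U|=q^{2s-2}q^2=f^2$. Since $W$ is anisotropic, $\phi Q(u)=0$ holds for
$u\in U$ exactly when $u\in C$. This is (\ref{recover}). In particular $Q(u)=0$
forces $u\in C$, and then $u=0$.
\end{proof}

We call $U$ the {\em lift} of $W$ {\em along} $C$. There is a converse.

\begin{Proposition}
Every spread set $U$ with $C\subseteq U\subseteq C^\perp$ is a lift along $C$.
\end{Proposition}
\begin{proof}
Suppose that $u\in U\setminus C$ and $\phi Q(u)=0$. Then $H(C+Lu)=H(C)$, so by
(\ref{chev}) $Q$ vanishes on some nonzero $c+au$ with $c\in C$, $a\in L$. Here
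$a\ne0$, so $Q$ vanishes on the nonzero element $a^{-1}c+u$ of $U$, a
contradiction.
\end{proof}

Thus every core can be combined with every spread set over $L$. Our task is to
find many cores.

\section{Basic considerations}
\label{basicsection}

\subsection{Isotopes}

Let $U\subset M(F)$ be a spread set. Any additive bijection $y\mapsto U_y$ from
$F^2$ to $U$ gives a presemifield $x*y=U_yx$ on $F^2$, whose isotopy class
depends only on $U$. We use the standard description of its nuclei (see
\cite{MP}, or \cite[Proposition~5]{Sh} for the opposite product). The field
$\nz_l$ is isomorphic to the centralizer of $Uu_0^{-1}$ in
${\rm End}_{\ef_p}(F^2)$, for any $0\ne u_0\in U$, and
\begin{equation}
\label{idealisers}
\begin{array}{l}
\nz_m\cong\{A\in M(F)\mid UA\subseteq U\},\\[2pt]
\nz_r\cong\{A\in M(F)\mid AU\subseteq U\}.
\end{array}
\end{equation}
(An additive map $A$ with either property is a quotient of two members of $U$,
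and so lies in $M(F)$.)

Let $\Gamma$ be the group of all maps $u\mapsto Au^\rho A'$ on $M(F)$, where
$A,A'\in GL_2(F)$ and $\rho\in{\rm Aut}\,F$. It permutes the spread sets and the
cores, and
$$|\Gamma|=m\,|GL_2(F)|^2/(f-1)<mf^7.$$
Its $F$-linear members have index $2$ in the group of similarities. The next
lemma is well known.

\begin{Lemma}
\label{isolemma}
Let $U$ be a spread set that is not an $F$-subspace. Then $\nz_l\cong F$, and
every spread set over $F$ that defines an isotopic presemifield lies in the
$\Gamma$-orbit of $U$.
\end{Lemma}
\begin{proof}
The centralizer of $Uu_0^{-1}$ is a field containing $F$, so it has order $f$ or
$f^2$. In the second case it is its own centralizer. It then equals $Uu_0^{-1}$,
and $U$ is an $F$-subspace. This proves the first statement.

An isotopism gives $U'=\gamma U\alpha^{-1}$ with $\alpha,\gamma$ additive. Then
$\gamma$ conjugates the centralizer for $U$ to that for $U'$. The latter
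contains $F$ and has order $f$, so $\gamma$ normalizes $F$ and is semilinear.
Since $U$ and $U'$ consist of linear maps, $\alpha$ is semilinear with the same
field automorphism.
\end{proof}

\begin{Lemma}
\label{notlinear}
A lift is never an $F$-subspace.
\end{Lemma}
\begin{proof}
Otherwise $U$ is an anisotropic plane over $F$. Then $B$, and hence $\phi B$, is
nondegenerate on $U$. This contradicts $0\ne C\subseteq U\subseteq C^\perp$.
\end{proof}

\subsection{Recovering the core}

Let $X$ be tight, and let $\psi\colon H(X)\to L$ be a linear functional. If the
zeros of $\psi Q$ in $X$ form an $L$-subspace of codimension $2$, we call this
subspace a {\em facet} of $X$, and $\psi$ a {\em facet functional}.

\begin{Lemma}
\label{facetlemma}
Pairwise non-proportional facet functionals of $X$ are linearly independent. In
particular, a tight subspace of dimension $2h$ has at most $h$ facets.
\end{Lemma}
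\begin{proof}
Let $X'$ be the facet of $\psi$. If $x\in X'$ and $v\in X\setminus X'$, then
$$\psi Q(v+ax)=\psi Q(v)+a\,\psi B(v,x)\ne0\quad\mbox{for all }a\in L,$$
so $\psi B(v,x)=0$. Thus $\psi Q$ comes from an anisotropic form on the plane
$X/X'$, and $\psi B$ has rank $2$ on $X$.

Take a maximal linearly independent set $\psi_1,\dots,\psi_j$ of facet
functionals, with facets $X_1,\dots,X_j$. The values of $Q$ on $\bigcap X_i$ lie
in a subspace of codimension $j$ in $H(X)$. By (\ref{chev}), $\bigcap X_i$ has
codimension at least $2j$ in $X$, so $X\to\bigoplus X/X_i$ is onto. Hence
$(\sum a_i\psi_i)B$ has rank $2\,|\{i\mid a_i\ne0\}|$ on $X$. Every facet
functional is therefore a multiple of a single $\psi_i$.
\end{proof}

\begin{Lemma}
\label{uniquelemma}
Let $U$ be a lift along $C$. If $U$ is not an $L$-subspace, then $C$ is the only
core contained in $U$. In any case, $U$ is a lift along at most $s$ cores.
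\end{Lemma}
\begin{proof}
Let $C'\ne C$ be a core contained in $U$. By (\ref{recover}), $H(C')\ne H(C)$.
Then $\dim(C\cap C')\le2s-4$ by (\ref{chev}). Hence $\dim(C+C')\ge2s$, and
$U=C+C'$ is an $L$-subspace.

If $U$ is an $L$-subspace then it is tight. By (\ref{recover}), each core along
which it is a lift is one of its facets. Now use Lemma~\ref{facetlemma}.
\end{proof}

\section{Known liftings as special cases}
\label{knownsection}

\para{The Hiramine--Matsumoto--Oyama lifting.}
Let $s=2$. Then $C=\{{\rm diag}(x,x^q)\mid x\in F\}$ is a core in $M(F)$ with
$H(C)=L$. The space $C^\perp$ is the sum of $C$ and the antidiagonal matrices.
The lifts along $C$ are the additive spread sets of \cite{HMO}:
\begin{equation}
\label{HMOform}
U=\left\{\begin{pmatrix}x&a\\ b&x^q\end{pmatrix}
\;\Big|\; x\in F,\ (a,b)\in W\right\},
\end{equation}
where $W\subset F^2$ is a subgroup of order $q^2$ with $ab\notin L$ for
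$0\ne(a,b)\in W$.

\begin{Lemma}
\label{HMOlemma}
This core has at least $q^{10}/4$ images under similarities. A lift along any of
them is fixed by at least $(p-1)(q+1)$ elements of $\Gamma$.
\end{Lemma}
\begin{proof}
A similarity fixing $C$ induces one of the $2(q^2-1)$ similarities of the
anisotropic $L$-plane $C$. This determines its multiplier and its action on the
diagonal matrices. It also preserves the antidiagonal matrices, which form the
orthogonal complement, and there are $|O_2^+(q^2)|=2(q^2-1)$ possible actions on
them. So the stabilizer has order less than $4q^4$, and (\ref{simcount}) gives
the first statement.

The set (\ref{HMOform}) is fixed by the maps
$u\mapsto k\,{\rm diag}(c,1)\,u\,{\rm diag}(1,1/c)$ with $k\in\ef_p^*$ and
$c^{q+1}=1$. Their conjugates by a similarity are again in $\Gamma$.
\end{proof}

\para{The skew-polynomial lifting.}
Let $L'=\ef_{q^2}$, with $\bar a=a^q$. Let $F=L(\theta)$, and let $\mu$ be the
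minimal polynomial of $\theta$. Consider the skew polynomial ring in $X$ over
$L'$ with $Xa=\bar aX$. Its quotient by $\mu(X^2)$ is isomorphic to $M(F)$, with
$X^2$ corresponding to $\theta$. The determinant of $x+yX$, where $x$ and $y$
are polynomials in $\theta$ over $L'$, is $x\bar x-\theta y\bar y$. Here
$$C=\sum_{i=1}^{s-1}L'X^i,\qquad
H(C)=\langle\theta,\dots,\theta^{s-1}\rangle,\qquad
C^\perp=\sum_{i=0}^{s}L'X^i,$$
and the form on $\Pi$ is $a_0\bar a_0-(-1)^s\mu(0)\,a_s\bar a_s$. The lifts
along $C$ are the spread sets of \cite[Section~3]{KSZ}.

Call the images of these cores under similarities {\em skew-polynomial cores}.
Replacing $\theta$ by a member of $L^*\theta$ amounts to rescaling $X$. Also,
$C$ is fixed by the similarities $x+yX\mapsto ax+byX$ with $a,b\in L'^*$ and
$a\bar a=b\bar b$. So these cores form at most $f/(q-1)$ orbits under
similarities, and their number is at most
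\begin{equation}
\label{skewcount}
\frac{f}{q-1}\cdot\frac{2f^7}{(q^2-1)(q+1)}\le4q^{8s-4}.
\end{equation}

\section{The semifields $D(p,m,s,z,W)$}
\label{Dsection}

Let $s\ge3$, and keep $L'=\ef_{q^2}$. Put $E=L'\otimes_LF$, which is a field for
odd $s$ and is isomorphic to $F\times F$ for even $s$. Extend $a\mapsto\bar a$
from $L'$ to an $F$-linear involution of $E$, and define maps $E\to F$ by
$$T(y)=y+\bar y,\qquad \nu(y)=y\bar y,\qquad \tau(y)=y^2+\bar y^2.$$
For $\alpha,\beta\in F$ we have
\begin{equation}
\label{normid}
\nu(\alpha y+\beta\bar y)=(\alpha^2+\beta^2)\,\nu(y)+\alpha\beta\,\tau(y).
\end{equation}

Call $z\in F^*$ {\em admissible} if $\theta=z+1/z$ generates $F$ over $L$. Each
element of $E$ is then uniquely a polynomial in $\theta$ over $L'$ of degree
less than $s$, and $\deg$ will refer to this polynomial. Let $V_z$ be
$E\oplus E$ with the quadratic form
\begin{equation}
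\label{form}
Q(x,y)=\nu(x)+\theta\,\nu(y)+\tau(y)=\nu(x)+z^{-1}\nu(zy+\bar y).
\end{equation}
Fix $\eta\in E$ with $\nu(\eta)=-1/z$, and for $v\in E$ put
\begin{equation}
\label{product}
v*(x,y)=xv+\eta\,(zy+\bar y)\,\bar v.
\end{equation}
Every $F$-linear map of $E$ is uniquely of the form $v\mapsto av+b\bar v$, and
has determinant $\nu(a)-\nu(b)$. Moreover $y\mapsto zy+\bar y$ is bijective,
since $z^2\ne1$. Thus (\ref{product}) defines an isometry from $V_z$ onto
$({\rm End}_F(E),\det)$. In particular $V_z$ is hyperbolic.

Put $e_{2i}=(\theta^i,0)$ and $e_{2i+1}=(0,\theta^i)$. For $1\le j\le s$ let
$$C_j=L'e_0+\dots+L'e_{j-1},\qquad
H_j=\langle1,\theta,\dots,\theta^{j-1}\rangle .$$

\begin{Theorem}[The semifields $D(p,m,s,z,W)$]
\label{Dtheorem}
Each $C_j$ is tight of dimension $2j$, with $H(C_j)=H_j$ and
\begin{equation}
\label{flag}
C_j=\{u\in C_s\mid Q(u)\in H_j\}.
\end{equation}
Thus $C=C_{s-1}$ is a core. If $U$ is the lift along $C$ of a spread set $W$
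over $L$, then {\rm(\ref{product})}, for $v\in E$ and $(x,y)\in U$, defines a
presemifield $D(p,m,s,z,W)$ of order $p^{2m}$.
\end{Theorem}
\begin{proof}
Let $u=(x,y)=\sum_{i\le k}a_ie_i$ with $a_i\in L'$, $a_k\ne0$ and $k<s$. If
$k=2i$ then $\deg x=i>\deg y$. If $k=2i+1$ then $\deg y=i\ge\deg x$. In both
cases (\ref{form}) is a polynomial in $\theta$ over $L$ of degree exactly $k$,
with leading coefficient $\nu(a_k)$. In particular $Q(u)\ne0$. Together with
(\ref{chev}), this proves the statements about $C_j$. The last statement follows
from Proposition~\ref{liftprop}, once $U$ is identified additively with $E$.
\end{proof}

The lift can be written down explicitly. Put $G(y)=\theta y+2\bar y$. Then
\begin{equation}
\label{polar}
B\big((x,y),(x',y')\big)=T\big(x\bar x'+G(y)\bar y'\big),
\end{equation}
\begin{equation}
\label{Ginverse}
G^{-1}(y)=\frac{\theta y-2\bar y}{\theta^2-4},\qquad
Q\big(0,G^{-1}(y)\big)=\frac{\theta\,\nu(y)-\tau(y)}{\theta^2-4}.
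\end{equation}
It follows that
$$C^\perp=\{(x,y)\mid \deg x\le(s-1)/2,\ \deg G(y)\le s/2\},$$
since the right side has dimension $2s+2$ and is orthogonal to $C$ by
(\ref{polar}).

\para{The case $s=3$.}
This is the case that gives the exponent $2$. Let $\phi$ take the coefficient of
$\theta^2$. Then
$$U=\big\{\big(x+a\theta,\ y+G^{-1}(b)\big)\mid x,y\in L',\ (a,b)\in W\big\},$$
where $W$ is any subgroup of $L'\oplus L'$ of order $q^2$ that is anisotropic
for the hyperbolic form
$$\nu(a)+\phi\Big(\frac{\theta}{\theta^2-4}\Big)\nu(b)
-\phi\Big(\frac{1}{\theta^2-4}\Big)\tau(b).$$

\para{Similarities.}
The term $\tau(y)$ leaves the cores with little symmetry. This is the source of
both our count and our results on nuclei.

\begin{Lemma}
\label{rigid}
Let $z,z'$ be admissible, and let $g\colon V_z\to V_{z'}$ be a similarity.
Assume that $g$ maps $C_j$ onto the corresponding subspace $C_j'$ of $V_{z'}$,
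either for $j=1,2$ or for $j=s-2,s-1$. Then $g(x,y)=(g_1x,g_2y)$, where
$$g_1x=ax\ \mbox{ or }\ a\bar x,\qquad g_2y=by\ \mbox{ or }\ b\bar y$$
for some $a,b\in L'^*$ with $b^2=\nu(a)$. For a given $z$ there are at most
$16(q^2-1)$ such pairs $(z',g)$.
\end{Lemma}
\begin{proof}
Let $\lambda$ be the multiplier of $g$, and use primes for the objects belonging
to $z'$. If $gC_j=C_j'$ then $\lambda H_j=H'_j$.

Let $\phi$ have kernel $H_{s-1}$. The pairing
$(\delta,\delta')\mapsto\phi(\delta\delta')$ on $F$ is nondegenerate, so
comparing dimensions gives
\begin{equation}
\label{colon}
\{\delta\mid\delta H_{s-1}\subseteq H_{s-1}\}=L,\qquad
\{\delta\mid\delta H_{s-2}\subseteq H_{s-1}\}=H_2.
\end{equation}
Under the second hypothesis this shows that $H_2=H_2'$. Then $H_j=H_j'$ for all
$j$, and $\lambda\in L$. By (\ref{flag}), $gC_j=C_j'$ for all $j\le s-1$. So the
first hypothesis holds in either case.

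Now $\lambda H_1=H_1'$ and $\lambda H_2=H_2'$ give $\lambda\in L$ and
$\theta=c\theta'+d$ with $c,d\in L$. In both spaces $C_1=L'\oplus0$ and
$C_2=L'\oplus L'$, and $0\oplus L'$ is the set of vectors in $C_2$ that are
$B$-orthogonal to $C_1$. Hence $g=(g_1,g_2)$, where the $g_i$ are the $F$-linear
extensions of $L$-linear maps of $L'$. Comparing coefficients of $1$ and
$\theta'$ in $Q'(gu)=\lambda Q(u)$ gives, for $x,y\in L'$,
$$\nu(g_1x)=\lambda\nu(x),\qquad \nu(g_2y)=\lambda c\,\nu(y),\qquad
\tau(g_2y)=\lambda d\,\nu(y)+\lambda\tau(y).$$
By the first two equations $g_1$ and $g_2$ are similarities of the plane
$(L',\nu)$. So they have the stated shape, with $\nu(a)=\lambda$ and
$\nu(b)=\lambda c$. The functions $y^2,y\bar y,\bar y^2$ are distinct characters
of $L'^*$, and hence are linearly independent. The third equation therefore
gives $d=0$ and $b^2=\lambda$.

There are $2(q^2-1)$ choices for $g_1$, and then at most $4$ for $g_2$. These
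determine $c$ and $\theta'=\theta/c$, which leaves at most $2$ choices for $z'$.
\end{proof}

\para{The case $s=4$.}
In this case there are further cores.

\begin{Lemma}
\label{four}
If $s=4$, then $C_2$ is a facet of at least $q^2-1$ cores of $V_z$.
\end{Lemma}
\begin{proof}
Let $\mu(t)$ be the minimal polynomial of $\theta$ over $L$, and let $a+bt\ne0$
be its remainder on division by $t^2-4$. The quotient is monic of degree $2$, so
\begin{equation}
\label{thetasq}
\theta^2\equiv-\frac{a+b\theta}{\theta^2-4}\pmod{H_2}.
\end{equation}

We claim that $a\nu+b\tau$ is anisotropic on $L'$. If $p$ is odd, write
$y=y_0+y_1\sqrt n$ with $n$ a non-square in $L$. The form becomes
$\mu(2)y_0^2-n\mu(-2)y_1^2$. Here $\mu(2)\mu(-2)$ is the norm from $F$ to $L$ of
$\theta^2-4=(z-1/z)^2$, so it is a nonzero square, and the claim follows. If
$p=2$, then $a=\mu(0)\ne0$ and $b/a={\rm Tr}_{F/L}(1/\theta)$. Since
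$1/\theta=w+w^2$ for $w=1/(z+1)$, we get $b/a=k+k^2$ with $k\in L$. By
(\ref{normid}) the form is $a\,\nu(ky+(k+1)\bar y)$. This is anisotropic because
$k^2\ne(k+1)^2$.

The nonzero binary form $b(\alpha^2+\beta^2)-a\alpha\beta$ is nonzero at $q-1$
or more points of the projective line over $L$. Fix a representative
$(\alpha,\beta)$ of each such point. For each, there are $q+1$ elements
$\omega\in L'$ with $\nu(\omega)\big(b(\alpha^2+\beta^2)-a\alpha\beta\big)=1$.
We obtain at least $q^2-1$ distinct maps $\xi(y)=\omega(\alpha y+\beta\bar y)$
of $L'$. By (\ref{normid}), each satisfies
$$\nu(\xi(y))=c\,\nu(y)+d\,\tau(y)\quad\mbox{with } c,d\in L,\ \ bc-ad=1.$$
Put
$$X_\xi=C_2+\big\{\big(\theta\,\xi(y),\,G^{-1}(y)\big)\mid y\in L'\big\}.$$
The sums $L'+\theta L'$ and $L'+G^{-1}(L')$ are direct. So the $X_\xi$ are
distinct subspaces of dimension $6$.

Let $u\in X_\xi$ have parameter $y$. By (\ref{polar}) the cross terms in $Q(u)$
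lie in $H_2$. Using (\ref{Ginverse}) and (\ref{thetasq}), we find modulo $H_2$
that
\begin{align*}
Q(u)&\equiv
\frac{\theta\nu(y)-\tau(y)-(a+b\theta)\big(c\,\nu(y)+d\,\tau(y)\big)}
{\theta^2-4}\\
&=-\frac{c+d\theta}{\theta^2-4}\,\big(a\,\nu(y)+b\,\tau(y)\big).
\end{align*}
The element $\delta=(c+d\theta)/(\theta^2-4)$ is not in $H_2$, since $\theta$
has degree $4$ and $(c,d)\ne(0,0)$. Hence $Q(X_\xi)\subseteq H_2+L\delta$, and
$Q(u)\in H_2$ only if $u\in C_2$. Therefore $X_\xi$ is a core with facet $C_2$.
\end{proof}

\section{The number of isotopy classes}
\label{countsection}

\noindent{\bf Notation.}
Put $c(2)=10$, $c(4)=32$, and $c(s)=8s-2$ for all other $s\ge3$.

\begin{Proposition}
\label{corecount}
There are at least $q^{c(s)}/s^5$ cores in $M(F)$. For $s=2$ they can be taken
from Lemma~{\rm\ref{HMOlemma}}. For $s\ne2,4$ they can be taken to be images
under similarities of the cores in Theorem~{\rm\ref{Dtheorem}}.
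\end{Proposition}
\begin{proof}
The case $s=2$ is Lemma~\ref{HMOlemma}, so let $s\ge3$. If $n$ elements of $F$
fail to generate $F$ over $L$, then at least $f-1-2n$ elements are admissible.
Here $n=q$ for $s=3$, $n=q^2$ for $s=4$, and $n\le2q^{s-3}-2$ for $s\ge5$. In
each case at least $f/4$ elements are admissible. By (\ref{simcount}), there are
at least $f^8/4$ pairs $(z,g)$ in which $z$ is admissible and
$g\colon V_z\to M(F)$ is a similarity.

Such a pair gives the core $gC_{s-1}$ and its facet $gC_{s-2}$. If $(z',g')$
gives the same core and the same facet, then Lemma~\ref{rigid} applies to
$g'^{-1}g$. A core has at most $s-1$ facets, by Lemma~\ref{facetlemma}. So the
number of cores obtained is at least
$$\frac{f^8}{4\cdot16(q^2-1)(s-1)}\ge\frac{q^{8s-2}}{64s}
\ge\frac{q^{8s-2}}{s^5}.$$

For $s=4$, apply the same argument to $gC_2$ and its facet $gC_1$. It shows that
there are at least $f^8/(128(q^2-1))$ subspaces $gC_2$. By Lemma~\ref{four} each
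is a facet of at least $q^2-1$ cores, and each core has at most $3$ facets. This
gives at least $f^8/384\ge q^{32}/4^5$ cores.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{main}(b)} and of the bound in {\rm(c)}]
The ring $M(\ef_p)$ has $p(p-1)/2$ subfields of order $p^2$. The multiplicative
group of each has $p(p-1)$ right cosets in $GL_2(p)$. This gives
$p^2(p-1)^2/2\ge p^4/8$ spread sets over $\ef_p$.

Now ascend through the fields $\ef_{p^{m_i}}$. At each step, lift every spread
set already obtained along every core of Proposition~\ref{corecount}, using one
identification of $\Pi$ with $M(L)$ for each core. By Lemma~\ref{uniquelemma}, a
step of degree $s$ produces each lift at most $s$ times. Since $\prod s_i=m$, we
end with at least
\begin{equation}
\label{total}
\frac{p^4}{8}\prod_{i=1}^r\frac{p^{c(s_i)m_i}}{s_i^6}
=\frac{p^{\,4+\sum c(s_i)m_i}}{8m^6}
\end{equation}
distinct spread sets over $F$.

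Put $\epsilon=1$ if $s_1=2$, and $\epsilon=0$ otherwise. Each of our spread sets
is fixed by at least $p^{1+\epsilon m_1}/2$ elements of $\Gamma$: use the
scalars in $\ef_p^*$ if $\epsilon=0$, and Lemma~\ref{HMOlemma} if $\epsilon=1$.
By Lemmas~\ref{isolemma} and \ref{notlinear}, they all have left nucleus $F$,
and each isotopy class accounts for at most $2m\,p^{7m-1-\epsilon m_1}$ of them.
Finally,
$$\epsilon m_1+\sum_{i=1}^rc(s_i)m_i
=\sum_{i=1}^r\big(8m_{i-1}-8m_i+w_im_i\big)=8m-8+\sum_{i=1}^rw_im_i.$$
Dividing (\ref{total}) by the bound for one class now gives (b).

If $m$ is a power of $3$, take every $s_i=3$. If $m/2$ is a power of $3$, take
$s_1=2$ and every other $s_i=3$. In both cases $w_im_i=3(m_{i-1}-m_i)$ for all
$i$, so the exponent in (b) is $4m-6$. This is the bound in (c).
\end{proof}

\begin{Corollary}
\label{orders}
There are at least $N^{\kappa}/(16p^7m^7)$ pairwise non-isotopic semifields of
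order $N=p^{2m}$, and as many non-isomorphic semifield planes, in each of the
following cases$:$
\begin{itemize}
\item[\rm(i)] $3^k\mid m$ and $\kappa=2-3^{1-k}/2;$
\item[\rm(ii)] $m$ has no prime factor greater than $3$, and $\kappa=23/12;$
\item[\rm(iii)] $2\mid m$ and $\kappa=5/4$, or $5\mid m$ and $\kappa=11/10$.
\end{itemize}
\end{Corollary}
\begin{proof}
For (i), begin the chain with $k$ steps of degree $3$. For (iii), begin it with
a step of degree $2$ or $5$. In (ii) we may assume that $m$ is even, by
Theorem~\ref{main}(c). Take $s_1=2$, then steps of degree $3$ and $4$, and if
necessary a last step of degree $2$. Then
$\sum_{i\ge2}w_im_i\ge\frac83(\frac m2-1)-\frac23$, so the exponent in
Theorem~\ref{main}(b) exceeds $\frac{23}6m-7$.
\end{proof}

\begin{Remark}
\label{comparison}
\rm
The exponent $2$ comes from the equality $c(s)=11(s-1)$ at $s=3$. For the
skew-polynomial cores, the exponent $8s-4$ in (\ref{skewcount}) is at most
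$10(s-1)$ when $s\ge3$. This gives an upper bound for the liftings of
\cite{KSZ}, even if arbitrary similarities are allowed between the steps.

Start from at most $q_0^{10}$ spread sets over $\ef_{q_0}$, forming a family
closed under similarities. (Any $q_0^2$ isotopy classes lie in such a family.)
Apply only skew-polynomial liftings of degree at least $3$. By
(\ref{skewcount}), on reaching $\ef_q$ after $i$ steps there are at most
$4^iq^{10}$ spread sets. In the last step, from $L$ to $F$, the cores form at
most $f/(q-1)$ orbits. The scalars in $L^*$ fix each core. They permute the sets
$W$ in orbits of length greater than $q^{1/2}$, apart from the fewer than $q^4$
sets $W$ that are $L$-subspaces. There are at most $m^2$ chains of subfields. So
the number of isotopy classes obtained is at most
$$m^{O(1)}q^{\,s-1+19/2}\le m^{O(1)}N^{2-1/12}.$$
\end{Remark}

\section{The nuclei of $D(p,m,s,z,W)$}
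\label{nucleisection}

Let $s\ge3$. Identify $V_z$ with $M(F)$ by any similarity, and let $C=C_{s-1}$.
Multiplication on either side by $A\in GL_2(F)$ is then a similarity of $V_z$
with multiplier $\det A$. We begin with the core.

\begin{Lemma}
\label{corenuc}
If $A\in M(F)$ satisfies $AC\subseteq C$ or $CA\subseteq C$, then $A$ is a
scalar in $L$.
\end{Lemma}
\begin{proof}
The two cases are alike, so consider the ring $R=\{A\mid AC\subseteq C\}$. Its
nonzero elements are invertible, because those of $C$ are. Thus $R$ is a field
containing $L$, say of degree $d$.

Let $A\in R^*$. Then $(\det A)H_{s-1}=H_{s-1}$, so $\det A\in L$ by
(\ref{colon}). By (\ref{flag}), $AC_j=C_j$ for all $j\le s-1$. By
Lemma~\ref{rigid}, $A^2$ acts on $0\oplus L'$ as a scalar in $L$, namely $b^2$
or $b\bar b$. This subspace contains invertible matrices, so $A^2\in L$. The
cyclic group $R^*/L^*$ therefore has order at most $2$. Its order is
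$1+q+\dots+q^{d-1}$, so $d=1$.
\end{proof}

\begin{Theorem}
\label{nuctheorem}
Let $U$ be the lift of $W$ along $C$, and let $K=\{a\in L\mid aW\subseteq W\}$.
Then the presemifield of $U$ has $\nz_l\cong F$, while $\nz_m$, $\nz_r$ and the
center are isomorphic to $K$. Both sets in {\rm(\ref{idealisers})} consist of
the scalars in $K$.
\end{Theorem}
\begin{proof}
The left nucleus is given by Lemmas~\ref{isolemma} and \ref{notlinear}. We show
that the field $R=\{A\mid AU\subseteq U\}$ lies in $L$. The same argument
applies to $\{A\mid UA\subseteq U\}$.

\smallskip
{\noindent\bf Case 1: $U$ is not an $L$-subspace.}
If $A\in R^*$, then $AC$ is a core contained in $U$. So $AC=C$ by
Lemma~\ref{uniquelemma}, and $A\in L$ by Lemma~\ref{corenuc}.

\smallskip
{\noindent\bf Case 2: $U$ is an $L$-subspace.}
Now $R\supseteq L$; let $d=[R:L]$. For $A\in R^*$, (\ref{recover}) shows that
$\delta\mapsto\phi(\delta\det A)$ is a facet functional of $U$, with facet
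$A^{-1}C$. If $\det A\in L$, this facet is $C$, and $A\in L$ by
Lemma~\ref{corenuc}. Hence coset representatives of $L^*$ in $R^*$ give
pairwise non-proportional facet functionals. By Lemma~\ref{facetlemma}, their
$(q^d-1)/(q-1)$ determinants are linearly independent over $L$. These
determinants satisfy $\delta^{q^d}=\delta$, so they lie in a subfield of degree
at most $d$ over $L$. Thus $(q^d-1)/(q-1)\le d$, which forces $d=1$.

\smallskip
For $a\in L$, the conditions $aU\subseteq U$ and $aW\subseteq W$ are equivalent.
This determines both sets in (\ref{idealisers}). Finally, $y\mapsto U_y$ can be
chosen $K$-linear. The product is then $K$-bilinear, so $K$ embeds in the
center, which is contained in $\nz_m$.
\end{proof}

Theorems~\ref{Dtheorem} and \ref{nuctheorem} prove Theorem~\ref{main}(a). If $m$
is a power of $3$, then Theorem~\ref{nuctheorem} applies to every step of the
count in Section~\ref{countsection}. It shows that the field of scalars
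preserving the spread set is $\ef_p$ throughout. This completes the proof of
Theorem~\ref{main}(c).

\end{document}
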